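\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}

\title{How many mutations does it take to change the number of arrows?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cQ}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{quest*}{Question}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For every $r \geq 4$ we classify the connected quivers whose number of
arrows cannot be changed by $r$ or fewer mutations. Those with at least
three vertices arise from triangulations of marked surfaces, and we give a
formula for the number of flips needed to change their number of arrows.

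We then determine, for every $n$, the least $r$ for which this property
forces the whole mutation class of a connected quiver with $n$ vertices to
have constant number of arrows. It is asymptotic to $5n/3$ for odd $n$ and
to $5n/6$ for even $n$. This strengthens a theorem of Ladkani, and the
proof does not use the classification of finite mutation classes.
\end{abstract}

\maketitle

\section{Motivation and Summary of Results}

All quivers in this paper are finite and have neither loops nor $2$-cycles.
We encode a quiver $Q$ by the skew-symmetric matrix $(q_{uv})$, where
$q_{uv}>0$ means that there are $q_{uv}$ arrows from $u$ to $v$, and in
this case we write $u \to v$. Put $[x]_+=\max(x,0)$. The \emph{mutation}
$\mu_k$ of Fomin and Zelevinsky~\cite{FZ02} reverses the arrows at the
vertex $k$ and replaces each of the other entries $q_{uv}$ by
\[
q_{uv}+[q_{uk}]_+[q_{kv}]_+-[q_{vk}]_+[q_{ku}]_+ .
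\]
The number of arrows of $Q$, denoted $|Q|$, usually changes under mutation.

Ladkani~\cite[Theorem~1]{Ladkani} found all the connected quivers for which
it never changes. Besides the quivers with at most two vertices, they are
the members of the mutation classes $\cQ_{g,b}$, where
$(g,b) \neq (0,0),(0,1)$. For $b>0$, this is the class of an unpunctured
surface of genus $g$ with $b$ boundary components, each carrying one marked
point. For $b=0$, it is the class of a closed surface of genus $g$ with one
puncture. Later, Bucher and Yakimov~\cite{BY} computed the maximal number
of arrows in the mutation class of a surface, and Du, Li and Pan~\cite{DLP}
determined all the numbers of arrows occurring in a finite mutation class.

These results concern entire mutation classes. In particular, the proof
in~\cite{Ladkani} begins by noting that the class must be finite, and then
invokes the computer-assisted classification of Felikson, Shapiro and
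Tumarkin~\cite{FeST}. We weaken the hypothesis so that it involves only
short mutation sequences, and finiteness is no longer given.

\begin{defn*}
A quiver $Q$ is \emph{$r$-constant} if every quiver obtained from it by at
most $r$ mutations has $|Q|$ arrows.
\end{defn*}

Any quiver all of whose vertices are sinks or sources is $1$-constant.
Another example, noted in~\cite{Ladkani}, is the exceptional quiver
$E_6^{(1,1)}$, which is $1$-constant but not $2$-constant.

\begin{quest*}
Which quivers are $r$-constant? How large must $r$ be for this to imply
that the number of arrows is constant on the mutation class?
\end{quest*}

\subsection{Combinatorial results}

We use marked surfaces and their ideal triangulations as in Fomin, Shapiro
and Thurston~\cite{FST}, and denote by $Q(T)$ the quiver of a triangulation
$T$. Each triangle has three \emph{corners}, located at marked points that
need not be distinct.

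\begin{defn*}
A triangulation $T$ is \emph{regular} if it has at least three corners at
every puncture and at least two at every marked point on the boundary.

A marked point is \emph{fixed} if it is the only marked point on its
boundary component or on the whole surface. Otherwise it is \emph{free}.
For a free point $v$, let $a(v)$ be the number of arcs incident to $v$
(loops counted once), and let $t_i(v)$ be the number of triangles with
exactly $i$ corners at $v$. Set
\[
\rho_v=\begin{cases}
a(v)+t_3(v)-2 & \text{if $v$ is a puncture,}\\
a(v)+t_3(v) & \text{if $v$ is on the boundary,}
\end{cases}
\qquad
\rho(T)=\min_{v \text{ free}} \rho_v ,
\]
with $\rho(T)=\infty$ if there are no free points.
\end{defn*}

\begin{theorem} \label{t:local}
Let $r \geq 4$ and let $Q$ be a connected quiver with at least three
vertices. The following are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
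\item $Q$ is $r$-constant.
\item $Q=Q(T)$ for a regular triangulation $T$ with $\rho(T)>r$.
\end{enumerate}
\end{theorem}

The surfaces without free points are exactly those defining the classes
$\cQ_{g,b}$, and all their triangulations are regular. Thus Ladkani's
classification is the case $r=\infty$. At the other end of the range we
obtain the following.

\begin{cor*}
If a connected quiver with at least three vertices does not arise from a
surface, in particular if its mutation class is infinite, then some
sequence of at most four mutations changes its number of arrows.
\end{cor*}

For $n \geq 3$, let $R(n)$ be the least $r$ such that every connected
$r$-constant quiver with $n$ vertices belongs to one of the classes
$\cQ_{g,b}$. Our second theorem answers the second question for all $n$.

\begin{theorem} \label{t:radius}
We have $R(3)=R(4)=2$ and $R(5)=R(6)=R(8)=4$. For all other $n \geq 3$,
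\[
R(n)=\begin{cases}
5 \lfloor (n-1)/3 \rfloor-2 & \text{if $n$ is odd,}\\[2pt]
\bigl\lfloor \tfrac52 \lfloor n/3 \rfloor \bigr\rfloor-2
& \text{if $n$ is even.}
\end{cases}
\]
\end{theorem}

Theorem~\ref{t:local} and its corollary are false with $2$ in place of $4$,
see Remark~\ref{r:two}. We have not been able to decide whether they hold
with $3$. The values in Theorem~\ref{t:radius} do not depend on this.

\subsection{Outline of the proof}

In Section~\ref{sec:local} we show that a $4$-constant quiver comes from a
regular triangulation. There are two tools. The first is an identity for
commuting mutations. The second is alternating mutation at the ends of a
multiple arrow, which soon puts all their neighbors on the same side, so
that no cancellation is possible. This is a quantitative use of the
eventual sign coherence in rank two proved by Gekhtman and
Nakanishi~\cite{GN}; see~\cite{BN} for higher rank. Together these tools
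restrict the neighborhood of each vertex so much that a surface can be
glued as in the block decompositions of~\cite[\S 13]{FST}.

In Section~\ref{sec:regular} we show that $\rho(T)$ is the least number of
flips changing the number of arrows, which completes the proof of
Theorem~\ref{t:local}. The argument refines the device, familiar
from~\cite{STT}, of measuring flip distance by the arcs at one vertex. In
Section~\ref{sec:radius} we maximize $\rho(T)$ and prove
Theorem~\ref{t:radius}.

\section{Quivers with locally constant number of arrows}
\label{sec:local}

For $w \geq 0$ put
\[
h(c,w)=|c+w|-|c|=w-2\min(w,[-c]_+).
\]
The effect of one mutation on the number of arrows is
\begin{equation} \label{e:delta}
\Delta_k(Q):=|\mu_kQ|-|Q|=\sum_{u \to k \to v} h(q_{uv},\,q_{uk}q_{kv}),
\end{equation}
the sum being over pairs of vertices $u,v$. An arrow $u \to v$ is
\emph{simple} if $q_{uv}=1$ and \emph{double}, written $u \Rightarrow v$,
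if $q_{uv}=2$. A path $u \to k \to v$ is \emph{closed} if $v \to u$. If all
the arrows at $k$ are simple, then each closed path contributes $-1$
to~\eqref{e:delta} and each other path contributes $1$. In that case
$\Delta_k(Q)=0$ means that exactly half of the paths through $k$ are
closed, so the product of the in-degree and out-degree of $k$ is even.

Reversing all arrows preserves the property of being $r$-constant. This is
the symmetry referred to below.

\subsection{Mutations at two vertices}

\begin{lemma} \label{l:comm}
Let $k,l$ be distinct non-adjacent vertices of a $2$-constant quiver.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
If there are simple arrows $k \to u \to l \to v \to k$ with $u,v$
non-adjacent, then there are vertices $x,w$ with $x \to k \to w$,
$x \to l \to w$ and $w \to x$.
\item
If there are simple arrows $x \to k \to w$, $x \to l \to w$ and $w \to x$,
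then there are vertices $u,v$ with $k \to u \to l \to v \to k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an entry $c$ of the matrix outside the rows and columns of $k$ and
$l$. If $\mu_k$ adds $\xi$ to it and $\mu_l$ adds $\eta$, then $\mu_l\mu_k$
adds $\xi+\eta$. The other entries change only in sign. Hence
\[
0=|\mu_l\mu_kQ|-|\mu_kQ|-|\mu_lQ|+|Q|
=\sum \bigl(|c+\xi+\eta|-|c+\xi|-|c+\eta|+|c|\bigr),
\]
summed over unordered pairs of vertices other than $k,l$. By convexity, a
negative summand has $\xi\eta<0$ and a positive one has $\xi\eta>0$. In the
latter case, if the pair is ordered so that $\xi,\eta>0$, then $c<0$.

In~(a) the pair $\{u,v\}$ contributes $-2$, so some summand is positive.
In~(b) the pair $\{x,w\}$ contributes $2$, so some summand is negative.
\end{proof}

Suppose now that $q_{kl}=m \geq 2$. Call a vertex $u \neq k,l$
\emph{balanced} if $q_{uk}=q_{lu} \geq 0$ and $(m-2)q_{uk}=0$.

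\begin{lemma} \label{l:alt}
In each of the following cases, all the vertices $u \neq k,l$ are balanced.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $Q$ is $4$-constant and $m$ is the largest entry of its matrix.
\item $Q$ is $3$-constant, $m=2$, and $q_{uk},q_{lu} \leq 1$ for all
$u \neq k,l$.
\item $Q$ is $2$-constant, has at most four vertices, and $m$ is the
largest entry of its matrix.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u \neq k,l$ define a sequence $s_t=s_t(u)$ by
\[
s_1=q_{uk}, \qquad s_2=q_{lu}, \qquad s_{t-1}+s_{t+1}=m[s_t]_+ .
\]
Mutate at $l,k,l,k$ in this order, and call these mutations steps
$2,3,4,5$. Let $x$ be the vertex mutated at step $t$ and $y$ the other one
of $k,l$. By induction, just before this step we have $q_{yx}=m$,
$q_{uy}=s_{t-1}$ and $q_{xu}=s_t$. The step changes the number of arrows
between $u$ and $\{k,l\}$ by
\[
\delta_t(u)=h(-s_{t-1},m[s_t]_+).
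\]
If $s_t(u) \geq 0$ for all $u$, then $y$ is the only in-neighbor of $x$,
and the total change is $\sum_u \delta_t(u)$.

Say that $u$ is \emph{rising at $t$} if $s_t \geq [s_{t-1}]_+$. Then $u$ is
also rising at $t+1$, and $\delta_t(u)=ms_t-2[s_{t-1}]_+ \geq 0$. If
equality holds, then either $s_t=0>s_{t-1}$, or the sequence is constant
and $u$ is balanced. Since $s_1 \leq m$ in all three cases, the recurrence
gives the following.
\begin{itemize}
\item
If $s_2 \leq 0$, then $s_3=-s_1$ and $s_4=m[s_3]_+-s_2$. So $u$ is rising
at $4$, and already at $3$ if $s_1 \leq 0$.
\item
If $s_2>0$ and $(s_1,s_2) \neq (m,1)$, then $s_3=ms_2-s_1 \geq s_2$, so $u$
is rising at $3$.
\item
If $(s_1,s_2)=(m,1)$, then $(s_3,s_4,s_5)=(0,-1,0)$, so $u$ is rising at
$5$.
\end{itemize}

In case~(a), all the vertices are rising at $5$, and step $5$ does not
change the number of arrows. So an unbalanced vertex has $s_5=0>s_4$, which
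means that $(s_1,s_2)=(m,1)$. In case~(b), all the vertices are rising at
$4$. So an unbalanced vertex has $s_4=0>s_3$, which means that $s_1>0=s_2$.
In both cases an unbalanced vertex has $s_1>s_2$. Reversing all arrows and
exchanging $k$ with $l$ exchanges $s_1$ with $s_2$, so it also has
$s_2>s_1$, which is absurd.

In case~(c), call a vertex of type I if $s_1>0 \geq s_2$ (equivalently,
$s_3<0$), and of type II if $s_2>0 \geq s_1$. Every vertex with
$s_3 \geq 0$ has $\delta_3 \geq 0$, and an unbalanced one with $s_3>0$ has
$\delta_3>0$. Hence the existence of an unbalanced vertex with $s_3>0$
forces that of a vertex of type I. By symmetry, an unbalanced vertex with
$s_0>0$ forces one of type II. Now every unbalanced vertex has $s_3>0$ or
$s_0>0$, those of type I have $s_0>0$, and those of type II have $s_3>0$.

So if there is an unbalanced vertex, then $Q$ consists of $k$, $l$, a
vertex $u$ of type I and a vertex $v$ of type II. From
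$0=\Delta_l(Q) \geq mq_{lv}-q_{ul}q_{lv}$ we get $q_{ul}=m$. Thus
$q_{uv} \geq 0$ after step $2$, and step $3$ adds further arrows from $u$
to $v$. As $\delta_3(u)=0$ and $\delta_3(v)>0$, this step increases the
number of arrows, a contradiction.
\end{proof}

\subsection{Neighborhoods of vertices}
\label{sec:nbhd}

In this subsection $Q$ is a connected $4$-constant quiver with at least
three vertices. A \emph{tip} of an arrow $u \to v$ is a vertex $t$ with
$v \to t \to u$.

By Lemma~\ref{l:alt}(a) and connectedness, all the arrows are simple or
double. Moreover, if $i \Rightarrow j$, then every other neighbor $t$ of
$i$ or $j$ is a tip of this arrow, with $q_{jt}=q_{ti}$.

Suppose that $j \Rightarrow t \Rightarrow i$. A fourth vertex adjacent to
$i$ would be a tip of both $i \Rightarrow j$ and $t \Rightarrow i$, which
is impossible, and the same goes for $j$ and $t$. So $Q$ is the Markov
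quiver, which comes from the (regular) triangulation of the once-punctured
torus. We exclude it from now on. Then:
\begin{enumerate}
\item[($\ast$)]
If $i \Rightarrow j$, then every other neighbor $t$ of $i$ or $j$ is joined
to them by simple arrows $j \to t \to i$.
\end{enumerate}
In particular, $j$ is the only out-neighbor of $i$, the vertex $i$ is the
only in-neighbor of $j$, and all the paths through $i$ or $j$ are closed.

Call a vertex \emph{ordinary} if all the arrows at it are simple. A tip $t$
of $i \Rightarrow j$ is ordinary, since by~($\ast$) an arrow
$t \Rightarrow t'$ would force $i \to t$, and $t' \Rightarrow t$ would
force $t \to j$.

A \emph{transitive triangle} is a triple $(x,y,z)$ with $x \to y \to z$ and
$x \to z$.

\begin{lemma} \label{l:tt}
In a transitive triangle $(x,y,z)$ the three arrows are simple, $y$ is
ordinary, and every other vertex $u$ satisfies
\begin{equation} \label{e:tt}
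q_{ux}-[q_{yu}]_+=q_{zu}-[q_{uy}]_+ \geq 0 .
\end{equation}
In particular, the only out-neighbors of $x$ are $y,z$, and the only
in-neighbors of $z$ are $x,y$.
\end{lemma}
\begin{proof}
The path $x \to y \to z$ is not closed, so $y$ is ordinary. Since $y$ is
not a tip of $x \to z$, this arrow is simple too. In the $3$-constant
quiver $\mu_yQ$ we have $x \Rightarrow z$ and simple arrows
$z \to y \to x$, and the two sides of the equality in~\eqref{e:tt} are the
entries at $(u,x)$ and $(z,u)$. They are at most $1$. Indeed, if
$u \Rightarrow x$ then $y \to u$ by~($\ast$), and symmetrically for
$z \Rightarrow u$. Now apply Lemma~\ref{l:alt}(b).
\end{proof}

\begin{lemma} \label{l:middle}
In a transitive triangle $(x,y,z)$, the in-degree and the out-degree of $y$
are at most $2$.
\end{lemma}
\begin{proof}
Let $X$ be the set of in-neighbors of $y$ other than $x$, and $Y$ the set
of its out-neighbors other than $z$. By symmetry it suffices to rule out
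$|X| \geq 2$, so assume this inequality. By~\eqref{e:tt}, each $u \in X$
has $q_{zu}=q_{ux}+1 \geq 1$. Thus $z$ has several out-neighbors, so no
double arrow starts at $z$. It follows that $q_{zu}=1$ and $q_{ux}=0$ for
all $u \in X$.

Fix $v \in X$. Since $v \to y$ is simple, no double arrow starts at $v$.
Mutation at $v$ removes the arrow $y \to z$. In $\mu_vQ$ the arrows ending
at $z$ are the simple arrows from $x$ and $v$, and for every
$u \neq x,y,z,v$ there are $w_u=q_{zu}+[q_{vu}]_+$ arrows from $z$ to $u$.
The arrows at $x$ are unchanged. Hence
\[
0=\Delta_z(\mu_vQ)=\sum_u \bigl(h(-q_{ux},w_u)+h(-q_{vu},w_u)\bigr)
=2\sum_u \bigl(q_{zu}-\min(w_u,q_{ux})\bigr).
\]
By~\eqref{e:tt}, the last summand equals $1$ if $u \in X$, equals
$-[q_{vu}]_+$ if $u \in Y$, and vanishes if $u$ is not adjacent to $y$.
Therefore
\[
|X|-1=\#\{u \in Y : v \to u\}.
\]

If $u \in Y$ and $v \to u$, then $(v,y,u)$ is a transitive triangle, so by
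Lemma~\ref{l:tt} each of $u,v$ determines the other. We conclude that
$|X|=2$ and $|Y| \geq 2$. By symmetry $|Y|=2$. The ordinary vertex $y$ then
has in-degree and out-degree $3$, contrary to $\Delta_y(Q)=0$.
\end{proof}

\begin{lemma} \label{l:onetip}
A simple arrow has at most one tip.
\end{lemma}
\begin{proof}
Suppose that a simple arrow $z \to y$ has two tips $t,t'$. By~($\ast$), the
vertices $y$ and $z$ are ordinary. The tips are not adjacent, for if
$t \to t'$, then~\eqref{e:tt} for the triangle $(y,t,t')$ and $u=z$ would
read $0=1$.

In $Q'=\mu_tQ$ we have simple arrows $y \to t' \to z \to t \to y$, and
neither $y,z$ nor $t,t'$ are adjacent. By Lemma~\ref{l:comm}(a) there are
$x,w$ such that $x \to y \to w$, $x \to z \to w$ and $w \to x$ in $Q'$.
Neither of them is $t$ or $t'$. Since
\begin{align*}
q'_{xy}&=q_{xy}-[q_{tx}]_+, & q'_{xz}&=q_{xz}+[q_{xt}]_+,\\
q'_{zw}&=q_{zw}-[q_{wt}]_+, & q'_{yw}&=q_{yw}+[q_{tw}]_+,
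\end{align*}
we have $x \to y$ and $z \to w$ in $Q$.

There is no arrow $x \to z$ in $Q$. Otherwise $(x,z,y)$ would be a
transitive triangle whose middle vertex has the three in-neighbors
$x,t,t'$, contradicting Lemma~\ref{l:middle}. Symmetrically, there is no
arrow $y \to w$ in $Q$. Hence $x \to t \to w$ in $Q$, and
$q'_{xw}=q_{xw}+q_{xt}q_{tw}<0$ forces $w \Rightarrow x$ in $Q$. But $y$ is
a neighbor of $x$, so~($\ast$) gives $y \to w$, a contradiction.
\end{proof}

\begin{lemma} \label{l:degrees}
The pair formed by the in-degree and the out-degree of an ordinary vertex
is one of $(2,2)$, $(2,1)$, $(1,2)$, $(2,0)$, $(0,2)$. The number of closed
paths through it is then $2,1,1,0,0$ respectively, and no two of these
paths share an arrow. Every double arrow has one or two tips.
\end{lemma}
\begin{proof}
Let $k$ be ordinary, with in-degree $p$ and out-degree $s$. There are
$ps/2$ closed paths through $k$, and by Lemma~\ref{l:onetip} no two share
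an arrow. Hence $ps/2 \leq \min(p,s)$, which gives the claim when $p,s>0$.

Suppose that $s=0$, the case $p=0$ being symmetric, and choose $u \to k$.
This arrow has no tip, so $u$ is ordinary by~($\ast$). By the case already
treated, the in-degree $d$ of $u$ is at most $1$. In $\mu_uQ$ the only
arrow starting at $k$ is $k \to u$, and
\[
0=\Delta_k(\mu_uQ)=\sum_{v \neq u,k} h(-q_{vu},\,q_{vk}+[q_{vu}]_+)=p-1-d .
\]
Thus $p \leq 2$. If $p=1$ then $u$ is a source, and the symmetric identity
shows that its out-degree is $1$. Then $Q$ has only two vertices, which we
have excluded.

A double arrow $i \Rightarrow j$ has a tip because $Q$ is connected.
Suppose that it has three, $t,t',t''$. They are pairwise non-adjacent, as
otherwise $j$ would be the first vertex of a transitive triangle and would
have only two out-neighbors. In $\mu_tQ$ the arrow $i \to j$ is simple and
the arrows at $t',t''$ are as in $Q$. Lemma~\ref{l:comm}(b) gives $u,v$
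with $t' \to u \to t'' \to v \to t'$, and necessarily
$u,v \notin \{i,j\}$. So in $Q$ the vertex $t'$ has in-neighbors $j,v$ and
out-neighbors $i,u$. One of the two closed paths through it is
$j \to t' \to i$, so the other is $v \to t' \to u$, that is, $u \to v$. The
same argument at $t''$ gives $v \to u$, a contradiction.
\end{proof}

\subsection{Gluing the surface}

We recall from~\cite[\S 4]{FST} that if $T$ has no self-folded triangles,
then $Q(T)$ is obtained by drawing one arrow for each corner between two
arcs, directed by the orientation of the surface, and then removing the
$2$-cycles.

\begin{prop} \label{p:glue}
A connected $4$-constant quiver with at least three vertices is the quiver
of a regular triangulation.
\end{prop}
\begin{proof}
We may assume that $Q$ is not the Markov quiver. By Lemmas~\ref{l:onetip}
and~\ref{l:degrees} we can partition the arrows into blocks as follows.
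Every triple of vertices supporting an oriented $3$-cycle gives a block of
three arrows, and if a double arrow has two tips, then its two arrows go
into different blocks. Every remaining arrow is a block by itself. By
Lemma~\ref{l:degrees} and~($\ast$), each vertex lies in exactly two blocks.

For each block take an oriented triangle, and label its sides by the
vertices of the block so that its corners produce the arrows of the block.
For a block with one arrow, one side remains unlabeled. Glue the sides with
equal labels compatibly with the orientations. The result is a connected
oriented surface with a triangulation $T$ such that $Q(T)=Q$.

No triangle has two unlabeled sides, so each marked point on the boundary
has at least two corners. A puncture with one or two corners would give a
loop or a $2$-cycle in $Q$. Hence $T$ is regular.
\end{proof}

\begin{remark} \label{r:two}
There are $2$-constant quivers with infinite mutation class. Let $H_N$ have
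the $3N+2$ vertices $i,j,t_\nu,x_\nu,y_\nu$ and the arrows
\[
i \Rightarrow j, \qquad j \to t_\nu \to i, \qquad
x_\nu \Rightarrow y_\nu, \qquad y_\nu \to t_\nu \to x_\nu
\qquad (1 \leq \nu \leq N).
\]
Mutation at an end of a double arrow gives an isomorphic quiver. Mutation
at $t=t_1$ reverses the arrows at $t$, makes $i \to j$ and $x_1 \to y_1$
simple, and adds $j \to x_1$ and $y_1 \to i$. So $H_N$ is $1$-constant.

In $\mu_tH_N$ the out-neighbors of $i$ are $j$ and $t$, and each
in-neighbor of $i$ is the head of an arrow from exactly one of them. Hence
$\Delta_i=0$, and similarly $\Delta_j=0$. One of the two paths through
$x_1$ is closed, and likewise for $y_1$. Two of the four paths through each
$t_\nu$ are closed, and nothing has changed near $x_\nu,y_\nu$ for $\nu>1$.
Thus $H_N$ is $2$-constant.

On the other hand, mutating at all the $t_\nu$ creates $N-2$ arrows from
$j$ to $i$. A connected quiver with at least three vertices and three
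parallel arrows has an infinite mutation class~\cite{DO}. So for $N \geq 5$
the class of $H_N$ is infinite, and $H_N$ does not arise from a surface.
\end{remark}

\section{On the quivers of regular triangulations}
\label{sec:regular}

Flips correspond to mutations~\cite[Prop.~4.8]{FST}. A triangulation has a
self-folded triangle exactly when some puncture has just one corner, so in
a regular triangulation every arc can be flipped. The next proposition,
together with Proposition~\ref{p:glue}, proves Theorem~\ref{t:local}.

\begin{prop} \label{p:rho}
Let $T$ be a regular triangulation and $r \geq 0$. Then $Q(T)$ is
$r$-constant if and only if $r<\rho(T)$.
\end{prop}

We split the proof into two lemmas. Formula~\eqref{e:count} below is a
special case of the arrow counts in~\cite{BY,DLP}.

\begin{lemma}
Let $T$ be regular. Then $Q(T)$ is $r$-constant if and only if all the
triangulations within $r$ flips of $T$ are regular.
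\end{lemma}
\begin{proof}
Consider a triangulation $T'$ without self-folded triangles, with $f$
triangles and $c$ boundary segments. Let $e_1$ be the number of boundary
points with one corner and $p_2$ the number of punctures with two corners.
There are $3f-2c+e_1$ corners between two arcs. Two of them give opposite
arrows exactly when they are the two corners at a puncture, as one sees by
turning around the marked point. Hence
\begin{equation} \label{e:count}
|Q(T')|=3f-2c+e_1-2p_2 ,
\end{equation}
and all the regular triangulations of a surface give the same number of
arrows.

Now flip an arc in a regular triangulation. Only its endpoints can lose
corners. Each loses at most one, unless the arc is a loop, in which case
its endpoint had at least four corners and loses at most two. So the new
triangulation has no self-folded triangles, and $e_1+p_2 \leq 2$. If it is
not regular, then $e_1+p_2 \geq 1$, and therefore $e_1-2p_2 \neq 0$. Thus
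along any sequence of flips, the number of arrows first changes when
regularity first fails.
\end{proof}

For a free point $v$, define
\[
\Phi_v=t_1(v)+\tfrac32\, t_2(v)+\tfrac52\, t_3(v).
\]
The number of sides of triangles incident to $v$ is $2t_1+3t_2+3t_3$. It
equals $2a(v)$ if $v$ is a puncture and $2a(v)+2$ otherwise. Hence
\begin{equation} \label{e:phi}
\rho_v=\Phi_v-2 \text{ for a puncture,} \qquad
\rho_v=\Phi_v-1 \text{ for a boundary point.}
\end{equation}
Note also that $\Phi_v$ lies between $\frac34$ of the number of corners at
$v$ and that number itself.

\begin{lemma}
Let $T$ be regular. The least number of flips leading from $T$ to a
triangulation that is not regular is $\rho(T)$.
\end{lemma}
\begin{proof}
A fixed point never violates regularity. Indeed, a fixed boundary point has
two corners in the triangle containing its boundary segment, and a fixed
puncture has all the corners. By~\eqref{e:phi} and the bounds following it,
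a free point $v$ violates regularity if and only if $\rho_v \leq 0$.

Consider the quadrilateral in which a flip takes place. Its contribution to
$\Phi_v$ does not change if none, all, or two adjacent ones of its four
vertices are at $v$. In the other cases the contribution changes as
follows.
\[
\begin{array}{l|l|c}
\text{vertices at $v$} & \text{old diagonal} & \text{contribution}\\ \hline
\text{one} & \text{has an end at $v$} & 2 \mapsto 1\\
\text{two opposite} & \text{is a loop at $v$} & 3 \mapsto 2\\
\text{three} & \text{is a loop at $v$} & 4 \mapsto 3
\end{array}
\]
The remaining flips are the inverses of these. So a flip changes each
$\rho_v$ by at most $1$, and at least $\rho(T)$ flips are needed.

Conversely, for any free point $v$ in a regular triangulation, some flip
decreases $\rho_v$. Note that no boundary segment is a loop at $v$. If
$t_3(v)>0$, then since $v$ is not the only marked point, some triangle with
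three corners at $v$ shares an arc with one having two, and we use the
third row of the table. If $t_3(v)=0$ and there is a loop at $v$, we use
the second row. Otherwise we use the first row, with any arc at $v$. Hence
regularity can be destroyed in at most $\rho_v$ flips.
\end{proof}

\section{The optimal number of mutations}
\label{sec:radius}

Let $M(n)$ be the largest finite value of $\rho(T)$ over the regular
triangulations with $n$ arcs. The quiver of a regular triangulation is
connected, so Propositions~\ref{p:glue} and~\ref{p:rho} give
\[
M(n) \leq R(n) \leq \max(M(n),4).
\]
For $n \geq 5$ we show that $M(n)$ is the number stated in
Theorem~\ref{t:radius}, which is at least $4$. The cases $n=3,4$ are
treated at the end. We write $(x,y,z)$ for a triangle whose corners are at
the marked points $x,y,z$.

\subsection{Upper bounds}

Let $T$ be regular, with $n \geq 5$ arcs, $f$ triangles and at least one
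free point. Suppose that the surface has genus $g$, $p$ punctures, $b$
boundary components with one marked point, and $b'$ other boundary
components with $e \geq 2b'$ marked points in total. The number of free
points is $\ell=p+e$. By~\cite[Prop.~2.10]{FST} and a count of sides,
\begin{equation} \label{e:n}
n=6g-6+4b+3b'+3p+e, \qquad 3f=2n+b+e .
\end{equation}
In particular $n \equiv b+e \pmod 3$. By~\eqref{e:phi},
\begin{equation} \label{e:avg}
\ell\,\rho(T) \leq \Phi-2p-e, \qquad
\text{where } \Phi=\sum_{v \text{ free}} \Phi_v .
\end{equation}

A fixed point $x$ has two corners in the triangle $(x,x,y)$ containing its
boundary segment. As this triangle is not self-folded, $x$ has a further
corner outside it. If $x$ has exactly three corners, we call the third one
\emph{special}. In that case $y \neq x$, and the special corner lies
between two arcs from $x$ to $y$, hence in a triangle $(x,y,y)$.

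\begin{lemma} \label{l:sum}
We have $\Phi \leq 3(f-b)$. If $\ell \leq 2$, then
$\Phi \leq \frac52(f-b)$.
\end{lemma}
\begin{proof}
The first bound holds because there are at most $3f-3b$ corners at free
points.

Let $\ell \leq 2$, and define the \emph{deficit} of a triangle as $\frac52$
minus its contribution to $\Phi$. For a triangle with $0$, $2$ or $3$
corners at fixed points, the deficit is $0$, $\frac32$ or $\frac52$
respectively. If there is one such corner, the deficit is $1$ when the
other two corners are at the same point, and $\frac12$ otherwise.

Let each fixed point collect $\frac32$ for the two corners at the ends of
its boundary segment, $1$ for a special corner, and $\frac12$ for any other
corner, each time from the triangle containing the corners. Every fixed
point collects at least $\frac52$. A triangle has at most one special
corner, and if it has one, then its other two corners are at the same
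point. So no triangle gives more than its deficit, and the total deficit is
at least $\frac52 b$.
\end{proof}

Put $m=\lfloor n/3 \rfloor$. Combining Lemma~\ref{l:sum} with~\eqref{e:n}
and~\eqref{e:avg}, we obtain the following bounds. In the first row we use
that $b \geq 1$, because the puncture is free.
\[
\begin{array}{c|c|l}
(p,e) & \text{parity of $n$} & \text{upper bound for $\rho(T)$}\\ \hline
(1,0) & \text{odd} & 5(n-b)/3-2 \leq 5\lfloor (n-1)/3 \rfloor-2\\
(2,0) & \text{even} & 5(n-b)/6-2 \leq 5m/2-2\\
(0,2) & \text{odd} & (5n-1)/6\\
\ell \geq 3 & \text{any} & 2(n-b-p)/\ell
\end{array}
\]

For odd $n$, the bound in the last row is at most $(5n-1)/6$. This number
equals $4$ for $n=5$, and it is at most $5\lfloor (n-1)/3 \rfloor-2$ for
odd $n \geq 7$. This gives the required upper bound on $M(n)$.

For even $n \geq 6$, the last row gives $\rho(T) \leq 2m$. If
$\ell \geq 4$, this follows from $n/2 \leq 2m$. If $\ell=3$, it follows
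from $n-b-p \leq 3m+1$, which holds because $b=p=0$ would give $e=3$ and
$3 \mid n$. Now $2m=4$ for $n=6,8$, and
$2m \leq \lfloor 5m/2 \rfloor-2$ for $n \geq 12$.

It remains to exclude $\rho(T)=6$ when $n=10$. This would require $\ell=3$
and $b+p \leq 1$, hence $(b,p,e)=(1,0,3)$ by the congruence, and equality
in $\Phi \leq 3(f-b)$. The fixed point $x$ would then have exactly three
corners. But in that case there is a triangle $(x,y,y)$ with $y$ free, so
$\Phi_y$ is less than the number of corners at $y$ and equality fails.

\subsection{Triangulations attaining the bounds}

Let $A(u,v)$ be the annulus obtained by gluing triangles $(u,u,v)$ and
$(u,v,v)$ along two arcs from $u$ to $v$. It is bounded by a loop at $u$
and a loop at $v$, and it contributes $\frac52$ to each of $\Phi_u,\Phi_v$.
To \emph{attach a hole} to a side of a polygon means to glue to this side
the loop at $v$ of a new copy of $A(x,v)$, so that $x$ becomes a fixed
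point. All the triangulations below are regular.

\subsubsection*{The cases $n=5,6,8$}
For $n=5$, glue two copies of $A(u,v)$ into a torus and cut it open along
one arc from $u$ to $v$. Then $u,v$ are boundary points with
$\Phi_u=\Phi_v=5$, so $\rho=4$.

Next, color the vertices of the triangular lattice properly with three
colors, and divide by the translations preserving the colors. This gives a
torus with three marked points and six triangles, each having three
distinct vertices. Removing one triangle gives $n=6$ and $\rho=4$. Cutting
along one arc instead gives $n=8$ and $\rho=4$.

\subsubsection*{Odd $n \geq 7$}
Write $n=6g+4b-3$ with $b \in \{1,2,3\}$. Triangulate a $(4g+b)$-gon,
identify $4g$ consecutive sides in the standard way to create genus $g$,
and attach holes to the other $b$ sides. All the vertices of the polygon
become a single puncture $v$, and
\[
\Phi_v=\tfrac52(4g+b-2)+\tfrac52 b=5(n-b)/3 .
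\]
Hence $\rho=5\lfloor (n-1)/3 \rfloor-2$.

\subsubsection*{Even $n \geq 10$}
Write $n=6g+4b$ with $b \in \{0,1,2\}$, so that $m=2g+b \geq 3$. We can
split $g=g_1+g_2$ and $b=b_1+b_2$ in such a way that the numbers
$m_i=2g_i+b_i$ are positive, $m_1-m_2 \in \{0,1,2\}$, and $m_1-m_2=2$ only
if $b=0$.

For $i=1,2$, perform the previous construction with $(g_i,b_i)$ on a
polygon with one extra side, which is left as a boundary loop. If
$(g_i,b_i)=(0,1)$, take just the annulus of the hole. Call the vertices of
the two boundary loops $u$ and $v$, and join the two pieces by $A(u,v)$.
The resulting triangulation has $n$ arcs, its free points are the punctures
$u,v$, and $\Phi_u=5m_1$, $\Phi_v=5m_2$.

The triangles outside the holes form a connected surface with vertices
$u,v$. So as long as there is a triangle $(u,u,u)$, one such triangle
shares an arc with a triangle $(u,u,v)$. Flipping this arc lowers $t_3(u)$
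and $\Phi_u$ by $1$ and raises $\Phi_v$ by $1$. Initially
$t_3(u)=2m_1-b_1-1$, which is at least $2$ if $m_1-m_2=1$ and at least $7$
if $m_1-m_2=2$. We may therefore perform $\lfloor 5(m_1-m_2)/2 \rfloor$
such flips. After them $\Phi_u \geq \Phi_v=\lfloor 5m/2 \rfloor$, and so
$\rho=\lfloor 5m/2 \rfloor-2$.

This proves Theorem~\ref{t:radius} for $n \geq 5$.

\subsection{Three and four vertices}

Let $Q$ be connected with $n \in \{3,4\}$ vertices. Suppose first that
every vertex is a sink or a source. Then $Q$ is $1$-constant. Choose $l$
with at least two neighbors and let $k$ be one of them. In $\mu_kQ$ there
are paths through $l$ and none of them is closed, so $Q$ is not
$2$-constant. This shows that $R(n) \geq 2$.

Now let $Q$ be $2$-constant. Suppose that all its arrows are simple. Some
vertex $k$ is neither a sink nor a source. As $\Delta_k(Q)=0$, we have
$n=4$ and, up to symmetry, $u \to k \to v \to u$ and $k \to w$, with no
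arrow $w \to u$. By parity, $u$ and $v$ are both adjacent to $w$. Hence
$u \to w$, and $\Delta_u(Q)=0$ gives $v \to w$. But then
$\Delta_w(\mu_kQ)=h(-1,2)+h(1,1)=1$, a contradiction.

So $Q$ has a multiple arrow. By Lemma~\ref{l:alt}(c), the discussion at the
beginning of Section~\ref{sec:nbhd} applies. Thus either $Q$ is the Markov
quiver, which lies in $\cQ_{1,0}$, or it has an arrow $i \Rightarrow j$
satisfying~($\ast$), with an ordinary tip $t$. In the latter case, parity
at $t$ shows that $t$ is adjacent to a fourth vertex $u$. If $u$ is not a
tip of $i \Rightarrow j$, then $t$ is its only neighbor and
$\Delta_u(\mu_tQ)=-1$, which is impossible. So $Q$ consists of a double
arrow with two tips joined by a simple arrow. This is the quiver in
$\cQ_{1,1}$ shown in~\cite[Figure~2]{Ladkani}. Hence $R(3)=R(4)=2$, and the
proof of Theorem~\ref{t:radius} is complete.

\end{document}
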